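# The optimal exponent in Roos's Hadamard-type inequality for permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos bounded the permanent by a product of $L^2$ means, one for each block of columns. We show that the exponent 2 can be lowered whenever there are at least three blocks, and we determine how far. The optimal exponent equals an explicit function of the block proportions, up to an error that tends to zero uniformly over all partitions. For almost all large partitions with a given number of blocks the error is exactly zero. For large equal blocks we also find the exact exponent in Roos's original inequality.

## 1. Known and new results

Partition the columns of $Z=(z_{sr})\in\mathbb C^{n\times n}$ into $d\ge2$ blocks $M_k$ of sizes $m_1\ge\dots\ge m_d\ge1$. Write $\mathbf m=(m_k)$, $\pi_k=m_k/n$, and
$$\alpha_{sk}=\frac1{m_k}\sum_{r\in M_k}|z_{sr}|^2,\qquad P_k(I)=\frac{\operatorname{per}Z[I,M_k]}{m_k!}\quad(|I|=m_k).$$
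Norms of functions on the $m_k$-subsets of $[n]$ refer to the uniform probability measure. Let $(A_1,\dots,A_d)$ be a uniformly random partition of the rows with $|A_k|=m_k$. Consider
$$\frac{|\operatorname{per}Z|}{n!}\le\prod_k\Bigg(\binom n{m_k}^{-1}\sum_{|I|=m_k}\prod_{s\in I}\alpha_{sk}^{p/2}\Bigg)^{1/p}\quad\text{for all }Z,\tag{I}$$
$$\frac{|\operatorname{per}Z|}{n!}\le\prod_k\|P_k\|_p\quad\text{for all }Z,\tag{II}$$
$$\mathbb E\prod_kf_k(A_k)\le\prod_k\|f_k\|_p\quad\text{for all }f_k\ge0.\tag{III}$$
Each becomes stronger as $p$ decreases. The Laplace expansion $\operatorname{per}Z/n!=\mathbb E\prod_kP_k(A_k)$ shows that (III) implies (II). The inequality of Carlen–Lieb–Loss [5] and Cobos–Kühn–Peetre [7] says that $|P_k(I)|\le\prod_{s\in I}\alpha_{sk}^{1/2}$, so (II) implies (I). Thus the least valid exponents satisfy $p_{\rm I}\le p_{\rm II}\le p_{\rm III}$.

**Previous results.**

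- The main theorem of Roos [10] is (I) with $p=2$. He later proved (II) and (III) with $p=2$ [11]. The case $p=2$ of (III) also follows from Barthe, Cordero-Erausquin, Ledoux and Maurey [1]; see Caputo and Salez [3] for another proof.
- When all blocks are singletons, Bristiel and Caputo [2] proved that the optimal exponent is $n\log n/\log n!$.
- Kane and Tao [9] for $d=3$, and Ivanisvili [8] for all $d$, proved a counting-measure analogue of (III) without size constraints. Its exponent is $\log(d^d/(d-1)^{d-1})/\log d$. For equal blocks it gives (III) only up to a factor growing as a power of $n$.

**New results.** Define
$$q(\pi)=1+\frac{\sum_{k\ge2}\log(1-\pi_k)}{\log\pi_1}.$$
For example, $q(\frac12,\frac14,\frac14)\approx1.83$, and $q\approx1.41$ for ten equal blocks.

**Theorem 1 (all partitions).** There is a sequence $\varepsilon_n\to0$ such that every partition of $n$ columns, into any number $d\ge2$ of blocks, satisfies
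$$q(\pi)\le p_{\rm I}\le p_{\rm II}\le p_{\rm III}\le q(\pi)+\varepsilon_n.$$

**Theorem 2 (exact exponent, generic blocks).** For every $\varepsilon>0$ there is $n_0$ such that, if $n\ge n_0$, $m_d\ge\varepsilon n$ and $m_1-m_2\ge\varepsilon n$, then
$$p_{\rm I}=p_{\rm II}=p_{\rm III}=q(\pi).$$

**Theorem 3 (exact exponent, equal blocks).** For $d\ge3$ blocks of size $m\ge m_0(d)$,
$$p_{\rm I}=\frac{d\log\binom{dm}{m}}{\log\big((dm)!/m!^{\,d}\big)}.$$

This value exceeds $q(\pi)$, so Theorem 2 needs some gap condition.

**Theorem 4 (explicit bounds for every $n$).**

(a) We have $p_{\rm III}\le2-\frac14\sum_{i<j<k}\pi_i\pi_j\pi_k$. In particular, the exponent 2 is never optimal for $d\ge3$.

(b) Let $\lambda(y)=\int_0^1y^t\,dt=\frac{1-y}{\log(1/y)}$. Then (I)–(III) hold with exponent $1/(1-\lambda(\pi_k))$ in the $k$-th factor. This exponent is below 2 when $m_k\le n/5$.

We do not make $\varepsilon_n$, $n_0$ or $m_0$ explicit. For equal blocks we determine $p_{\rm II}$ and $p_{\rm III}$ only asymptotically.

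**The lower bounds.** Let the first row of $Z$ be $t$ on $M_1$ and $0$ elsewhere, and let all other entries be 1. Then (I) reads
$$t\pi_1\le(1-\pi_1+\pi_1t^p)^{1/p}\prod_{k\ge2}(1-\pi_k)^{1/p}.$$
Letting $t\to\infty$ gives $p_{\rm I}\ge q(\pi)$. The block-diagonal matrix with $d$ all-ones blocks gives the lower bound in Theorem 3. The rest of the paper proves the upper bounds.

## 2. Entropy inequalities

Write $H$ for entropy, $h$ for binary entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\mathrm{kl}(x,y)$ for the relative entropy of Bernoulli laws. Let $\mathbf e_j$ be the $j$-th unit vector.

### 2.1 The function $q$

Put $\kappa=q-1$, $y=1-\pi_1$ and $c_i=\sum_{k\ge2}(\pi_k/y)^i$. Then
$$\kappa=\frac{\sum_{i\ge1}c_iy^i/i}{\sum_{i\ge1}y^i/i},\qquad \kappa\ge\lambda(\pi_1)\ge\sqrt{\pi_1}.\tag{1}$$
So $\kappa=1$ for $d=2$ and $\kappa<1$ for $d\ge3$. If $r=1-\pi_1-\pi_2>0$, then
$$\kappa\log\frac1{\pi_1}\ge\log\frac1{\pi_1+r}+r>\int_{\pi_1}^1\frac{dt}{t+r}\ge\frac{\pi_1}{\pi_1+r}\log\frac1{\pi_1}.$$
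Hence
$$\kappa>\frac{\pi_1}{1-\pi_2}\ge1-2r.\tag{2}$$

### 2.2 One row

For a probability vector $x$ on $[d]$, set
$$\Psi(x)=\kappa\sum_kx_k\log\frac{x_k}{\pi_k}-\sum_k(1-x_k)\log\frac{1-x_k}{1-\pi_k}.$$

**Lemma 5.** We have $\Psi\ge0$. For $d\ge3$, the zeros of $\Psi$ are $\pi$ and the $\mathbf e_k$ with $\pi_k=\pi_1$, and the Hessian of $\Psi$ on the simplex is positive definite at $\pi$.

For uniform $\pi$, the inequality is dual to the main lemma of [8].

*Proof.* For $d=2$, $\Psi\equiv0$. Let $d\ge3$, $\tau=\kappa/(1+\kappa)<\frac12$, and $\phi(t)=\kappa t\log t-(1-t)\log(1-t)$. Then
$$\Psi(x)=\sum_k\big[\phi(x_k)-\phi(\pi_k)-\phi'(\pi_k)(x_k-\pi_k)\big],\qquad \phi''(t)=\frac{(1+\kappa)(\tau-t)}{t(1-t)},$$
and $\Psi(\pi)=\Psi(\mathbf e_1)=0$. By (2), $\pi_2<\tau$, and the integrand in
$$\phi'(\pi_1)-\phi'(\pi_2)=\int_{\pi_2}^{\pi_1}\Big(\frac\kappa t-\frac1{t+r}\Big)dt$$
is positive. Thus $\phi'(\pi_1)>\phi'(\pi_k)$ whenever $\pi_1>\pi_k$.

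Moving a largest coordinate of $x$ to the first position by a swap therefore does not increase $\Psi$. Moreover, a minimizer can have $x_k>x_1$ only if $\pi_k=\pi_1$. It suffices to show that a minimizer $x\ne\mathbf e_1$ with $x_1$ largest equals $\pi$.

Such an $x$ is interior, since $\phi'(0+)=-\infty$. Hence $\phi'(x_k)-\phi'(\pi_k)$ does not depend on $k$. Also $x_k\le\tau$ for $k\ge2$, since otherwise $\phi''(x_1)+\phi''(x_k)<0$. So $x$ lies on the curve $y(u)$ given by
$$\phi'(y_k)=\phi'(\pi_k)+u,\quad 0<y_k\le\tau\quad(k\ge2),\qquad y_1=1-\sum_{k\ge2}y_k>0,$$
at a zero of $Y(u)=u+\phi'(\pi_1)-\phi'(y_1(u))$. Note that $y(-\infty)=\mathbf e_1$ and $y(0)=\pi$. With $w=1/\phi''$ and $W=\sum_{k\ge2}w(y_k)>0$, in the interior of the parameter interval we have
$$\frac d{du}\Psi(y(u))=WY,\qquad Y'=1+\phi''(y_1)W.$$

We claim that $Y''>0$ wherever $Y'=0$. At such a point $y_1>\tau$ and $W=-w(y_1)$, and
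$$Y''=\phi''(y_1)\sum_{k\ge2}w(y_k)\big(w'(y_k)-w'(y_1)\big),\qquad (1+\kappa)w'(t)=1+\frac{\tau(1-\tau)}{(\tau-t)^2}.$$
So it is enough to prove $y_1-\tau<\tau-y_k$ for each $k\ge2$. Suppose this fails for $k$, and put $\rho=1-y_1-y_k>0$. Using $W=-w(y_1)$, and $t(1-t)/(\tau-t)\ge t/\tau$ for the other coordinates, we get
$$\frac\rho\tau\le\frac{y_1(1-y_1)}{y_1-\tau}-\frac{y_k(1-y_k)}{\tau-y_k}\le\frac{(y_1-y_k)\rho}{y_1-\tau}\le2\rho.$$
This contradicts $\tau<\frac12$ and proves the claim.

Thus $Y'$ has at most one zero, where it changes from negative to positive. Since $Y(0)=0$ and $\int_{-\infty}^0WY\,du=0$, it follows that $Y'(0)>0$ and that $Y$ has exactly one other zero $u_0$, with $u_0<0$. On $(u_0,0)$ we have $Y<0$, so $\Psi(y(u_0))>0$. Hence $x=\pi$.

Finally, let $v\neq0$ and $\sum v_k=0$. Cauchy–Schwarz gives $\sum_k\phi''(\pi_k)v_k^2\ge v_1^2Y'(0)/W(0)$. If $v_1=0$, the sum is positive because $\pi_k<\tau$ for $k\ge2$. ∎

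We also use $G_p(x)=\sum_kh(x_k)-pH(x)$. For uniform $\pi$ we have $G_q=\Psi$. If $1\le p\le2$ and $z=1-x_j>0$, then $H(x)\le z(\log\frac1z+1+\log d)$, so
$$G_p(x)\ge z\big[(2-p)\log\tfrac1z-1-\log d\big].\tag{3}$$

### 2.3 Deleting a row

Now let $A=(A_k)$ have an arbitrary law $\mu$ on partitions with sizes $\mathbf m$. Let $D$ and $D_k$ be the relative entropies of $A$ and $A_k$ with respect to the uniform laws, and put $V=\sum_kD_k$. By the duality of Carlen and Cordero-Erausquin [4], (III) with exponents $p_k$ is equivalent to $\sum_kD_k/p_k\le D$ for all $\mu$. In particular,
$$p_*(\mathbf m):=p_{\rm III}=\sup_{D>0}V/D.$$
From now on, empty blocks are ignored and $q$ is evaluated after sorting. For a single block $D=V=0$, and we set $q=2$ and $p_*=1$.

We use a conditioning recursion in the spirit of [2]. Let $x_{sk}=\mu(s\in A_k)$ and $x_s=(x_{sk})_k$. A *$j$-step* reveals a uniform element $S$ of $A_j$ and deletes it. Primes refer to the resulting conditional law, which has sizes $\mathbf m-\mathbf e_j$, and $\mathbb E_j$ averages over $S$. Put
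$$\delta_j=\frac1{m_j}\sum_sx_{sj}\log\frac{x_{sj}}{\pi_j}\ge0,\qquad \beta_{jk}=\frac1{m_j}\sum_sx_{sj}\log\frac{1-x_{sk}}{1-\pi_k},\qquad\beta_j=\sum_{k\ne j}\beta_{jk}.$$
Then
$$\mathbb E_jD'=D-\delta_j,\qquad \mathbb E_jD_j'=D_j-\delta_j,\qquad \mathbb E_jD_k'\ge D_k-\beta_{jk}\quad(k\ne j).\tag{4}$$
The equalities are the chain rule. For the inequality, note that $\mathbb E_jD_k'=D_k+\log(1-\pi_k)+I(A_k;S)$. Given $S=s$, the law of $A_k$ is supported on an event of prior probability $1-x_{sk}$. So the mutual information satisfies $I(A_k;S)\ge-\mathbb E_j\log(1-x_{Sk})$.

With $\bar\delta=\sum_j\pi_j\delta_j=\frac1n\sum_sD(x_s\|\pi)$, Lemma 5 gives
$$V-\sum_j\pi_j\mathbb E_jV'\le\sum_j\pi_j(\delta_j+\beta_j)=q\bar\delta-\frac1n\sum_s\Psi(x_s)\le q\bar\delta.\tag{5}$$
Since $0\le\delta_j\le D$, it follows that
$$p_*(\mathbf m)\le\sum_j\pi_j\max\{q(\pi),\,p_*(\mathbf m-\mathbf e_j)\}.\tag{6}$$
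By induction this recovers $p_*\le2$.

## 3. Proof of Theorem 4

**(a)** Let $\Sigma_i$ be the $i$-th elementary symmetric polynomial, and put $g(\mathbf m)=\Sigma_3(\mathbf m)/\binom n3\ge6\Sigma_3(\pi)$. We prove $p_*\le2-g/24$ for $n\ge3$. Only $d\ge3$ needs attention. For $n=3$, [2] gives $p_*(1,1,1)=3\log3/\log6<1.85$.

Let $n\ge4$, $y=1-\pi_1$ and $e=\Sigma_2(\pi_2,\dots,\pi_d)$. In (1) we have $c_1=1$ and $c_i\le1-2e/y^2$ for $i\ge2$. The indices $i\ge2$ carry at least a fraction $y/2$ of the total weight. Hence $2-q\ge e/y$, and
$$\Sigma_3(\pi)\le(1-2y/3)e\le\tfrac38(2-q).$$
Therefore
$$g(\mathbf m-\mathbf e_j)\le n^3\Sigma_3(\pi)\Big/\binom{n-1}3\le64\,\Sigma_3(\pi)\le24(2-q).$$
By induction, the $j$-th maximum in (6) is at most $2-g(\mathbf m-\mathbf e_j)/24$. Since $g$ is the probability that three distinct random columns lie in different blocks, $\sum_j\pi_jg(\mathbf m-\mathbf e_j)=g(\mathbf m)$. This proves (a).

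**(b)** We prove $\sum_k(1-\lambda(\pi_k))D_k\le D$ by induction on $n$. Fix $k$ and abbreviate $a=m_k$, $b=n-a\ge1$, $\rho=a/n$ and $x_s=x_{sk}$. Put
$$\mathcal I=\sum_sx_s\log\frac{x_s}\rho,\qquad \mathcal O=\sum_s(1-x_s)\log\frac{1-x_s}{1-\rho},$$
$$\lambda_-=\lambda\Big(\frac{a-1}{n-1}\Big),\qquad\lambda_+=\lambda\Big(\frac a{n-1}\Big),\qquad K=n\lambda(\rho)-a\lambda_--b\lambda_+.$$
Concavity of $\lambda$ gives $K\ge0$. Insert the induction hypothesis and (4) into $nD=\sum_jm_j(\delta_j+\mathbb E_jD')$. Block $k$ then contributes at least
$$\mathcal I+(1-\lambda_-)(aD_k-\mathcal I)+(1-\lambda_+)(bD_k-\mathcal O).$$
So it suffices to prove
$$(1-\lambda_+)\mathcal O-\lambda_-\mathcal I\le KD_k.\tag{7}$$

First suppose that $A_k$ is uniform among the sets containing one fixed row. The three quantities are then
$$D_0=\log\tfrac na,\qquad\mathcal I_0=a\log\tfrac na-(a-1)\log\tfrac{n-1}{a-1},\qquad\mathcal O_0=b\log\tfrac n{n-1}.$$
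In this case (7) holds, because
$$KD_0+\lambda_-\mathcal I_0+\lambda_+\mathcal O_0=b-\frac{(a-1)b}{n-1}-\frac{b(b-1)}{n-1}=\frac b{n-1}\ge\mathcal O_0.$$
We reduce the general case to this one. If $a=1$, then $D_k=\mathcal I$, and Lemma 5 for the uniform law on $n$ points gives $\mathcal O\le(\mathcal O_0/\mathcal I_0)\mathcal I$. This proves (7).

Let $a\ge2$. The left side of (7) is $\sum_s\Gamma(x_s)$, where
$$\Gamma(\rho)=\Gamma'(\rho)=0,\qquad\Gamma''(x)=\frac{1-\lambda_+}{1-x}-\frac{\lambda_-}x.$$
With $t=\sqrt{a/(n-1)}$, the bound $\lambda(y)\ge\sqrt y$ gives
$$(1-\lambda_+)a\le(b-1)\frac{t^2}{1+t}\le\frac{bt}2\le b\lambda_-.$$
So $\Gamma$ is concave on $[0,\rho]$.

Let $Q=\{s:x_s>\rho\}$, which we may assume is nonempty. Apply Jensen's inequality to the other $x_s$, padded to $n-1$ terms by copies of $\rho$. Then use subadditivity of the concave function $z\mapsto\Gamma(\rho-z)$. This gives
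$$\sum_s\Gamma(x_s)\le\sum_{s\in Q}\widetilde\Gamma(x_s),\qquad\widetilde\Gamma(x)=\Gamma(x)+(n-1)\Gamma\Big(\frac{a-x}{n-1}\Big).$$
The function
$$x(1-x)\widetilde\Gamma''(x)=(1-\lambda_+)\frac{bx}{b-1+x}-\lambda_-\frac{a(1-x)}{a-x}$$
is nondecreasing. Hence $\widetilde\Gamma(x)-K\,\mathrm{kl}(x,\rho)$ is first concave and then convex on $[\rho,1]$, with either part possibly empty. It vanishes together with its derivative at $\rho$. By the special case above, it is nonpositive at 1. So it is nonpositive on $[\rho,1]$.

It remains to show $\sum_{s\in Q}\mathrm{kl}(x_s,\rho)\le D_k$. A uniform $a$-set $I$ satisfies $\mathbb P(T\subseteq I)\le\rho^{|T|}$. Expanding the product, we get $\mathbb E\prod_{s\in Q\cap I}y_s\le\prod_{s\in Q}(1-\rho+\rho y_s)$ for all $y_s\ge1$. The Gibbs variational principle gives
$$D_k\ge\sum_{s\in Q}\big[x_s\log y_s-\log(1-\rho+\rho y_s)\big].$$
Optimizing over $y_s\ge1$ finishes the proof. ∎

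## 4. Proof of Theorem 1

Iterating (5) works as long as the remaining proportions stay close to $\pi$. The difficulty is that most of $D$ may be carried by the last few steps. Lemma 6 handles that case.

Draw $A\sim\mu$, and let $\sigma$ map each $M_k$ onto $A_k$ by independent uniform bijections. For a set $T$ of columns, let $F(T)$ be the relative entropy of $\sigma|_T$ with respect to a uniform injection. Then $F$ is increasing, $F([n])=D$ and $F(M_k)=D_k$. The increment $F(r|T)=F(T\cup\{r\})-F(T)$ is the mean relative entropy of $\sigma(r)$, given $\sigma|_T$, with respect to a uniform unused row.

Let $P\subseteq T$ and condition on $\sigma|_P$. Apply $p_*\le2$ to the singletons $\{\sigma(j)\}$, $j\in T\setminus P$, together with the block of all other unused rows. This gives
$$\sum_{j\in T\setminus P}F(j|P)\le2F(T).\tag{8}$$
Order the columns uniformly at random, independently of $\sigma$. Let $T_N$ consist of all but the last $N$.

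**Lemma 6.** For every $\varepsilon>0$ there is $K$ such that, for all $\mathbf m$, all $\mu$ and $1\le N\le n/2$,
$$V\le\Big(q(\pi)+\varepsilon+\frac{KN}n\Big)D+K\,\mathbb EF(T_N).$$

*Proof.* Fix $0<\theta\le\frac14$. The constants $K_i$ below depend only on $\theta$. Let $R$ be a union of blocks with $|R|\ge\theta n$. We first show
$$(1-\theta)\sum_{k:\,M_k\not\subseteq R}D_k\le D+K_3\Big(\mathbb EF(T_N)+\frac NnD\Big).\tag{9}$$

Let $B$, $P$, $\{r\}$ and $R$ be disjoint, and put $C=[n]\setminus(B\cup P)$. Condition on $\sigma|_P$. Let $u$ be uniform on the unused rows, let $\nu_j$ be the law of $\sigma(j)$, and put $\omega=|C|^{-1}\sum_{j\in C}\nu_j$. Then $\omega$ is the mean of the uniform law on $\sigma(C)$, and $g=d\omega/du\le1/\theta$.

By joint convexity, the mean relative entropy of $\sigma(r)$ after further conditioning on $\sigma|_B$ is at least $D(\nu_r\|\omega)$. By the Gibbs principle,
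$$D(\nu_r\|\omega)=D(\nu_r\|u)-\mathbb E_{\nu_r}\log g\ge(1-\theta)D(\nu_r\|u)-\theta\log\mathbb E_ug^{1/\theta}.$$
On $[0,1/\theta]$ we have $g^{1/\theta}-1-(g-1)/\theta\le K_1(g\log g-g+1)$. Hence
$$\log\mathbb E_ug^{1/\theta}\le K_1D(\omega\|u)\le\frac{K_1}{|C|}\sum_{j\in C}D(\nu_j\|u).$$
Averaging over $\sigma|_P$ yields
$$F(r|B\cup P)\ge(1-\theta)F(r|P)-\frac{K_2}n\sum_{j\notin P}F(j|P).\tag{10}$$

For $r\in M_k\not\subseteq R$, let $P_r$ be the set of columns of $M_k$ that precede $r$ in the random order. Let $B_r$ be the union of the blocks $M_i\not\subseteq R$ with $i<k$. By telescoping,
$$\sum_{r\notin R}F(r|B_r\cup P_r)\le D,\qquad\sum_{r\in M_k}F(r|P_r)=D_k.$$
We sum (10) over $r\notin R$, so it remains to bound the errors $\sum_{j\notin P_r}F(j|P_r)$.

By (8), each error is at most $2D$. Thus the columns $r$ in the last $2N$ positions contribute at most $4ND$ in total. For any other $r$, condition on the order up to $r$. Then $P_r\subseteq T_N$, and every column lies in $T_N$ with probability at least $\frac12$. By (8), the error is at most four times the conditional mean of $F(T_N)$. The expected total error is therefore at most $4ND+4n\,\mathbb EF(T_N)$. This proves (9).

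If $1-\pi_1-\pi_2\le5\theta$, then $V\le2D\le(q+10\theta)D$ by (2). Otherwise, make each block of proportion at least $\theta$ a group of its own. Pack the other blocks greedily into groups of proportion in $[\theta,2\theta)$, leaving less than $\theta$ unassigned. The number $\ell$ of groups satisfies $\ell\ge3$ and $\ell\ge(1-\theta)/\max(\pi_1,2\theta)$. By (1),
$$\frac\ell{\ell-1}\le1+\sqrt{\frac3{4\ell}}\le1+\sqrt{\max(\pi_1,2\theta)}\le q+\sqrt{2\theta}.$$
Average (9) over the $\ell$ choices of a group as $R$. The left side becomes at least $(1-\theta)\frac{\ell-1}{\ell}V$. Taking $\theta$ small proves the lemma. ∎

*Proof of Theorem 1.* The function $q$ is uniformly continuous in the $\ell^2$ norm, with a modulus independent of $d$. To see this, note that sorting is 1-Lipschitz and that
$$q-1=\frac{1-\pi_1+\sum_{k\ge2}\chi(\pi_k)}{\log(1/\pi_1)},\qquad\chi(t)=-\log(1-t)-t.$$
Here $0\le\chi'(t)\le2t$ on $[0,\frac12]$, so the numerator is bounded and Lipschitz. Near $\pi_1=1$, use $1+\sqrt{\pi_1}\le q\le2$ instead.

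Let $\pi^{(i)}$ be the vector of block proportions among the last $i$ columns. As $i$ decreases this is a martingale, and $\mathbb E\|\pi^{(i)}-\pi\|_2^2\le1/i$. Given $\varepsilon>0$, Doob's inequality provides $N_0=N_0(\varepsilon)$ such that
$$\xi=\max_{N_0\le i\le n}\big(q(\pi^{(i)})-q(\pi)\big)$$
has mean at most $\varepsilon$.

Take $K$ from Lemma 6 and an integer $L\ge\max(2,K/\varepsilon)$, and let $n\ge N_0L^L$. Since $0\le F\le D$, some $N\in\{N_0L,N_0L^2,\dots,N_0L^L\}$ satisfies
$$\mathbb E\big[F(T_{N/L})-F(T_N)\big]\le D/L.$$

Reveal $\sigma$ along the random order. With $i$ columns left, the next revelation is a $j$-step with probability $\pi^{(i)}_j$. Let $V_N$ be the mean value of $V$ for the conditional law when $N$ columns are left. Iterating (5) gives
$$V-V_N\le\mathbb E\big[(q+\xi)F(T_N)\big].$$
Lemma 6, applied to these conditional laws with $N/L$ in place of $N$, gives
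$$V_N\le\mathbb E\big[(q+\xi+\varepsilon+K/L)(D-F(T_N))\big]+KD/L.$$
Adding the two, $V\le(q+4\varepsilon)D$. The threshold $N_0L^L$ depends only on $\varepsilon$. ∎

## 5. Proof of Theorem 2

For $d=2$ we already have $q=p_*=2$. Fix $d$ with $3\le d\le1/\varepsilon$. Let $\mathcal K$ be the compact set of probability vectors with $\pi_k\ge\varepsilon/2$ and $\pi_1-\pi_k\ge\varepsilon/2$ for all $k\ge2$. Constants below depend only on $\varepsilon$ and $d$.

Put $e(\mathbf m)=p_*(\mathbf m)-q(\pi)\ge0$. We show that for some $\gamma>0$, all large $n$ and all $\pi\in\mathcal K$,
$$e(\mathbf m)>0\quad\Longrightarrow\quad\max_je(\mathbf m-\mathbf e_j)\ge e(\mathbf m)+\gamma/n.\tag{11}$$
This suffices. If $\mathbf m$ satisfies the hypotheses and $e(\mathbf m)>0$, we can apply (11) $\lfloor\varepsilon n/2\rfloor$ times without leaving $\mathcal K$. We reach a vector of total size at least $n/2$ with $e\ge\gamma\varepsilon/3$. For large $n$ this contradicts Theorem 1.

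Let $q_j$ and $p_j$ be the values of $q$ and $p_*$ at $\mathbf m-\mathbf e_j$. Its proportions are $\pi+(\pi-\mathbf e_j)/(n-1)$, so Taylor's formula gives, for some $\gamma_0>0$,
$$q_j=q+O(1/n),\qquad\sum_j\pi_jq_j=q+O(n^{-2}),\qquad q_1\le q-\gamma_0/n.\tag{12}$$
For the last bound, note that a 1-step increases $y$ in (1) and fixes the $c_i$. Moreover, $y\,d\kappa/dy$ is the covariance of $i$ and $c_i$ under weights proportional to $y^i/i$. This is negative because $c_i$ is strictly decreasing.

By Theorem 4(a), $p=p_*(\mathbf m)$ is bounded away from 2. By (3), there is a constant $0<\eta<\varepsilon/2$ such that $G_p(x)>0$ whenever $0<1-x_1\le\eta$.

*Case 1: the supremum of $V/D$ is approached by laws with $x_{s1}\le1-\eta$ for all $s$.* Lemma 5 and compactness give $\gamma_1>0$ with $\Psi(x_s)\ge\gamma_1D(x_s\|\pi)$ for such laws. By (5),
$$\sum_j\pi_j(\delta_j+\beta_j)\le(q-\gamma_1)\bar\delta.$$
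Next, $\log t\le t-1$, the identity $\sum_s(x_{sk}-\pi_k)=0$ and Pinsker's inequality give
$$\beta_1\le\frac1{m_1}\sum_s\sum_{k\ge2}\frac{(x_{s1}-\pi_1)(\pi_k-x_{sk})}{1-\pi_k}\le K\bar\delta.$$
We bias the step towards the largest block, using weights $w=(1-t)\pi+t\mathbf e_1$ with a small constant $t>0$. Since $p_j\ge q-O(1/n)$ and $p_1\ge1$, for large $n$ we have
$$\sum_jw_j(\delta_j+\beta_j-p_j\delta_j)\le\big[(1-t)(-\gamma_1+O(1/n))+tK\big]\bar\delta\le0.$$
By (4), $V\le\delta_j+\beta_j+p_j(D-\delta_j)$ for every $j$. Averaging with the weights $w_j$ gives $p\le\sum_jw_jp_j$. By (12),
$$e(\mathbf m)\le\max_je(\mathbf m-\mathbf e_j)-t\gamma_0/n+O(n^{-2}),$$
which proves (11).

*Case 2: otherwise.* By compactness, the supremum is attained by a law $\mu$ with $x_{s1}\ge1-\eta$ for some $s$. This law is not uniform, since $\pi_1<1-\eta$.

Condition $\mu$ on the block containing $s$, without deleting $s$. On average, $D$ increases by $H(x_s)$ and each $D_k$ increases by at least $h(x_{sk})$. The quantity $pD-V$ is zero for $\mu$ and nonnegative for the conditioned laws. Hence $G_p(x_s)\le0$, which forces $x_{s1}=1$.

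Now delete $s$. Then $D=\log(1/\pi_1)+D'$ and $V=q\log(1/\pi_1)+V'$, so $p\le\max(q,p_1)$. If $e(\mathbf m)>0$, then $p\le p_1$, and (11) follows from (12). ∎

## 6. Proof of Theorem 3

Fix $d\ge3$. Let $n=dm$, $\pi=(1/d,\dots,1/d)$ and $q=q(\pi)$, and let $p$ be the exponent in the theorem. By (2), $q>d/(d-1)$. For a nonnegative integer vector $\mathbf a$ with sum $N$, put $\rho=\mathbf a/N$ and
$$S(\mathbf a)=\log\frac{N!}{\prod_ka_k!},\qquad\Delta(\mathbf a)=\sum_k\log\binom N{a_k}-qS(\mathbf a).$$
For $\rho$ near $\pi$, Stirling's formula gives
$$\Delta(\mathbf a)=NG_q(\rho)+B\log N+R(\rho)+O(1/N),\tag{13}$$
where $R$ is smooth and $B=\frac12(q(d-1)-d)>0$. Thus
$$p-q=\frac{\Delta(\mathbf m)}{S(\mathbf m)}\sim\frac{B\log n}{n\log d}.\tag{14}$$

For large $m$ we prove the following. For all $\mathbf a\le\mathbf m$ and all functions $f_k(I)=\exp\sum_{s\in I}v_{sk}$ on the $a_k$-subsets of $[N]$,
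$$\sum_A\prod_kf_k(A_k)\le\prod_k\Big(\sum_If_k(I)^p\Big)^{1/p}.\tag{15}$$
At $\mathbf a=\mathbf m$ the normalizing constants cancel, so (15) is (III) for these functions. Taking $f_k(I)=\prod_{s\in I}\alpha_{sk}^{1/2}$, and using continuity, gives (I).

We use induction on $N$; the case $N=0$ is trivial. Below, $o(1)$ refers to $m\to\infty$ and is uniform in $\mathbf a$ and $v$.

**Step 1: reduction to small $v$.** Let $\nu_k$ be the probability measure proportional to $f_k^p$, and put $x_{sk}=\nu_k(s\in I)$. As in [9], split the sum according to the block containing $s$. By induction, the ratio of the left side of (15) to the right side is at most
$$\Theta_s=\sum_j\Big(x_{sj}\prod_{k\ne j}(1-x_{sk})\Big)^{1/p}.$$
So we may assume $\Theta_s>1$ for every $s$. Normalize its summands to a probability vector $y$. Then
$$0<p\log\Theta_s=-G_p(y)-\sum_k\mathrm{kl}(y_k,x_{sk}).$$
By (3), $y$ stays a fixed distance from the vertices. Also,
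$$G_q(y)+\sum_k\mathrm{kl}(y_k,x_{sk})\le(p-q)\log d=o(1).$$
Lemma 5 now gives $y=\pi+o(1)$. Hence $x_s=\pi+o(1)$ for all $s$, and $\rho=\pi+o(1)$.

For $s\ne t$, Newton's inequalities give $c:=\nu_k(s,t\in I)\le x_{sk}x_{tk}$. Therefore
$$e^{p(v_{sk}-v_{tk})}=\frac{x_{sk}-c}{x_{tk}-c}=1+o(1).$$
After rescaling $f_k$, we may assume $\sum_sv_{sk}=0$ and $\max|v_{sk}|=o(1)$.

**Step 2: small $v$.** Let $\sigma$ be a uniform permutation of $[N]$. Suppose $X=\sum_sw_{s,\sigma(s)}$ has mean zero and $\max|w_{sr}|\le\delta$. We claim
$$\log\mathbb Ee^X=e^{O(\delta)}\tfrac12\operatorname{Var}X.\tag{16}$$
We use an exchangeable pair, as in [6]. Obtain $X'$ from $X$ by a random transposition. Then $\mathbb E[X-X'\mid\sigma]=2X/(N-1)$. For $0\le t\le1$, the function $M(t)=\mathbb Ee^{tX}$ therefore satisfies
$$M'(t)=\tfrac{N-1}4\,\mathbb E\big[(X-X')(e^{tX}-e^{tX'})\big]=e^{O(\delta)}\,t\,\tfrac{N-1}4\,\mathbb E\big[(X-X')^2e^{tX}\big].$$
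Conditioning on two values of $\sigma$ changes $\mathbb Ee^{tX}$ by a factor $e^{O(\delta)}$, because any two such conditional laws are related by at most two transpositions. Also $\frac{N-1}4\mathbb E(X-X')^2=\operatorname{Var}X$. So $M'(t)/M(t)=e^{O(\delta)}t\operatorname{Var}X$, which proves (16).

For a uniform partition $A$, let $X_k=\sum_{s\in A_k}v_{sk}$. Then
$$\operatorname{Cov}(X_j,X_k)=\frac N{N-1}(\rho_k\mathbf 1_{j=k}-\rho_j\rho_k)\sum_sv_{sj}v_{sk}.$$
Consequently,
$$\operatorname{Var}\sum_kX_k\le\frac N{N-1}\sum_{s,k}\rho_kv_{sk}^2=\Big(\frac d{d-1}+o(1)\Big)\sum_k\operatorname{Var}X_k.$$
Since $p\to q>d/(d-1)$, (16) gives $\log\mathbb Ee^{\sum_kX_k}\le\frac1p\sum_k\log\mathbb Ee^{pX_k}$ for large $m$. Passing to counting measure, (15) follows once we show
$$\Delta(\mathbf a)\ge(p-q)S(\mathbf a).\tag{17}$$

**Step 3: proof of (17).** For $N=n$ it is an equality. Since $G_q$ has positive definite Hessian at $\pi$ and $R$ is Lipschitz near $\pi$, (13) gives
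$$\Delta(\mathbf a)\ge B\log N+R(\pi)-O(1/N).$$

Suppose $n/2\le N<n$. Then $\Delta(\mathbf m)-\Delta(\mathbf a)\le O((n-N)/n)$. Each deletion on the way from $\mathbf m$ to $\mathbf a$ lowers $S$ by at least $\log(d/2)$, so $S(\mathbf m)-S(\mathbf a)\ge(n-N)\log\frac32$. By (14), $\Delta(\mathbf m)-\Delta(\mathbf a)\le(p-q)(S(\mathbf m)-S(\mathbf a))$ for large $m$. This is (17).

Suppose $N_1\le N<n/2$, where $N_1$ is a large constant. Since $S(\mathbf a)\le N\log d$, for large $m$ we have
$$\frac{\Delta(\mathbf a)}{S(\mathbf a)}\ge\frac{3B\log N}{4N\log d}\ge\frac{3B\log(n/2)}{2n\log d}>p-q.$$

Finally, there are finitely many $\mathbf a$ with $N<N_1$, and $p-q\to0$. For these it suffices that $\Delta(\mathbf a)>0$. Iterate the identity
$$\Delta(\mathbf a)=G_q(\rho)+\sum_j\rho_j\Delta(\mathbf a-\mathbf e_j).$$
All terms $G_q$ are nonnegative. Since every $a_k\ge1$, the positive term $G_q(\frac12,\frac12,0,\dots,0)$ occurs with positive weight. This proves (17) and the theorem. ∎
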